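# Quantum non-Gaussian light from large ensembles of emitters at arbitrary loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fluorescence from hundreds of trapped ions is known to be incompatible with mixtures of coherent states. We prove that light from any number of independent single-photon emitters can be certified to have a stronger property, incompatibility with all mixtures of multimode Gaussian states. The test works at any loss, for unequal emitters and for any Poissonian background. For $N$ emitters without background it needs about $0.87N$ detectors, whereas the known tests need $N+1$ and fail at a finite loss once background is present. In general, the required correlation order is proportional to the total flux divided by the flux of the brightest emitter. An explicit Gaussian imitation of the ensemble shows that this scaling is optimal.

---

In 1977, antibunching of resonance fluorescence showed that the light of one atom is not a mixture of classical waves [1]. Forty years later, Obšil et al. extended this conclusion to crystals of 275 ions, and to about 1500 ions with a wider field of view [2]. They used the two-detector witness of Ref. [3], and related tests have been made on solid-state clusters [4]. Such witnesses exclude mixtures of coherent states. They do not exclude displaced squeezed light, which can also be antibunched [5]. The stricter benchmark is quantum non-Gaussianity, meaning that the state is not a mixture of Gaussian states [6]. It implies nonclassicality.

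Two approaches to this benchmark are closest to ours. Straka et al. [7] and Lachman and Filip [8] compare coincidences of two consecutive orders. Their thresholds are numerical, with a Monte Carlo check for up to three modes. For $N$ ideal emitters they reach arbitrarily low efficiency only with $N+1$ detectors, and any background limits the tolerable loss [8]. The further criteria of Ref. [9] also depend on loss. Hotter et al. [10] proved the loss-independent bound $\sqrt{g^{(3)}}+3\sqrt{g^{(2)}}\ge2$ for multimode Gaussian mixtures. Its violation requires $g^{(2)}<4/9$, which already excludes two equal emitters, and they left higher orders to future work.

This letter gives loss-independent criteria for ensembles of every size and determines the order they require up to a constant factor. The work is analytical, and no measurements or simulations are reported.

We use the independent-emitter model of Refs. [2,3,8]. Emitter $i$ contributes one detected photon with probability $\eta_i$, and a Poissonian background contributes $\mu$ photons on average. The total count $n$ has factorial moments $G^{(j)}=\langle n(n-1)\cdots(n-j+1)\rangle$, generated by

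$$
F(\sigma)=\langle(1+\sigma)^n\rangle=\sum_j G^{(j)}\frac{\sigma^j}{j!}=e^{\mu\sigma}\prod_{i=1}^N(1+\eta_i\sigma). \tag{1}
$$

A further transmittance $T$ multiplies $\mu$ and all $\eta_i$ by $T$. It changes neither the correlation functions $g^{(j)}=G^{(j)}/[G^{(1)}]^j$ nor the effective size

$$
L=\frac{\mu+\sum_i\eta_i}{\eta_{\max}}\ge1 . \tag{2}
$$

For equal emitters without background, $L=N$.

The first criterion limits higher-order antibunching. **Every mixture of Gaussian states, in any finite number of modes, satisfies**

$$
\sqrt{\left(1+\tfrac2k\right)2^k g^{(k)}}+\sqrt{2^{k+1}g^{(k+1)}}\ \ge\ 1\qquad(k\ge1). \tag{3}
$$

Gaussian light can suppress one correlation function almost completely, but it cannot push two consecutive ones far below $2^{-k}$. The base 2 is optimal. At $k=2$ the bound of Ref. [10] is stronger, and the gain of Eq. (3) is that it holds at every order.

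Since $N$ equal emitters have $g^{(N)}=N!/N^N\approx\sqrt{2\pi N}\,e^{-N}$ and $e>2$, large ensembles violate Eq. (3) before the order reaches $N$. For $\mu=0$ and arbitrary efficiencies, it is violated at $k=\lceil cN\rceil+3$. Here $c=0.8687\ldots$ is the root in $(0,1)$ of

$$
h(x)=x(1-\ln2)+(1-x)\ln(1-x).
$$

The criterion also tolerates noise. Two equal emitters with 3% of the detected flux in background have $g^{(3)}=0.0450$ and $g^{(4)}=0.00265$. The left side of Eq. (3) for $k=3$ is then $0.98$, at every loss.

The second criterion handles background of any strength. **For even $k\ge24$ and all $\lambda>0$, every mixture of Gaussian states satisfies**

$$
\sum_{j=0}^k\frac{(-\lambda)^jg^{(j)}}{j!}+(7\lambda)^k\left[\frac{g^{(k)}}{k!}+\left(\frac{g^{(k+1)}}{(k+1)!}\right)^{k/(k+1)}\right]\ \ge\ e^{-2\lambda}. \tag{4}
$$

Every ensemble (1) violates it with $\lambda=L$ and any even $k\ge24L$. The test detects the zero of $F$ at $\sigma=-1/\eta_{\max}$, which background cannot move. See Supplementary information, Secs. A and B, for the proofs.

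Obšil et al. warn that estimating moments from binary detectors can fake a violation [2]. Both criteria therefore also come in a form that uses only the click probabilities of $k+1$ balanced on–off detectors. That form is valid at every intensity (Sec. C).

To state the resources, let $K_*$ be the lowest order $K$ at which no Gaussian mixture shares the values $g^{(2)},\dots,g^{(K)}$ of the ensemble. Let $M_*$ be the smallest number of balanced on–off detectors whose click statistics excludes all Gaussian mixtures for every sufficiently small $T$. Attenuation can always be added, so $M_*$ detectors suffice whatever the original loss. **For every ensemble (1),**

$$
2\lfloor L/60\rfloor\ <\ K_*,\,M_*\ <\ 24L+3, \tag{5}
$$

**and for $N$ equal emitters without background,**

$$
2\lfloor N/8\rfloor\ <\ K_*,\,M_*\ \le\ \lceil cN\rceil+4 . \tag{6}
$$

The upper bound in Eq. (6) is below $N+1$ for all $N\ge31$. For 275 equal emitters, the optimum lies between 69 and 243 detectors, compared with 276 in Ref. [8].

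The lower bounds apply to every possible criterion built from these data. They come from mixtures of two-mode displaced squeezed states that reproduce the data exactly (Sec. D). In particular, two balanced detectors cannot establish quantum non-Gaussianity of eight or more equal emitters at high loss.

The same construction limits the measurement time. For $N$ equal emitters with $\mu=0$ and $\eta\le1/4$, the photon-number distribution is within total variation distance $2e^{-0.09N}$ of that of a Gaussian mixture. Any test that counts photons without resolving the emitters therefore needs exponentially many pulses. At the efficiency of about $6\times10^{-4}$ in Ref. [2], the high orders are out of experimental reach. The near-term use of Eq. (3) is for small clusters and efficient collection.

In summary, quantum non-Gaussianity remains certifiable at any ensemble size, loss and Poissonian background, and the required order is set by the single number $L$. The results also cover imperfect emitters that give at most two photons and have $g^{(2)}=g\le1/2$. Their generating function $1+\eta\sigma+g\eta^2\sigma^2/2$ factors into those of two ideal emitters with efficiencies $\eta(1\pm\sqrt{1-2g})/2$. The sharp constants in Eqs. (5) and (6) remain open.

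**References**

[1] H. J. Kimble, M. Dagenais, and L. Mandel, Phys. Rev. Lett. **39**, 691 (1977).

[2] P. Obšil et al., *Nonclassical light from large ensembles of trapped ions*, arXiv:1705.04472.

[3] L. Lachman, L. Slodička, and R. Filip, Sci. Rep. **6**, 19760 (2016).

[4] E. Moreva et al., Phys. Rev. B **96**, 195209 (2017); L. Qi et al., arXiv:1801.09163.

[5] M.-A. Lemonde, N. Didier, and A. A. Clerk, arXiv:1410.6510.

[6] R. Filip and L. Mišta, Jr., Phys. Rev. Lett. **106**, 200401 (2011).

[7] I. Straka et al., *Quantum non-Gaussian multiphoton light*, arXiv:1611.02504.

[8] L. Lachman and R. Filip, *Quantum non-Gaussianity from a large ensemble of single photon emitters*, arXiv:1611.07737.

[9] L. Lachman et al., arXiv:1810.02546; J. Fiurášek, L. Lachman, and R. Filip, arXiv:2107.09380; É. Rácz, L. Ruppert, and R. Filip, arXiv:2509.20492.

[10] C. Hotter, C. Henke, C. J. van Diepen, P. Lodahl, and A. S. Sørensen, *Quantum non-Gaussianity criterion based on photon correlations $g^{(2)}$ and $g^{(3)}$*, arXiv:2511.08488.

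[11] J. Indritz, Proc. Amer. Math. Soc. **12**, 981 (1961).

[12] G. Szegő, *Orthogonal Polynomials* (American Mathematical Society, 1975).

[13] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, 1966).

---

## Supplementary information: Quantum non-Gaussian light from large ensembles of emitters at arbitrary loss

### A. Gaussian states

*Reduction to pure states*

A Gaussian mixture is a finite mixture of pure Gaussian states, or a trace-norm limit of such mixtures. This class contains the mixed Gaussian states and is preserved by loss.

A pure Gaussian state is proportional to $f(\mathbf a^\dagger)|0\rangle$, where

$$
f(\mathbf z)=\exp\left(\mathbf b\cdot\mathbf z+\tfrac12\mathbf z^TB\mathbf z\right)
$$

and $B$ is complex symmetric. Let $f_j$ be the homogeneous part of $f$ of degree $j$. The probabilities $p_j$ of $j$ photons in total satisfy

$$
q_j:=p_j/p_0=\|f_j\|^2=\mathbb E\,|f_j(\mathbf Z)|^2 .
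$$

Here $\mathbf Z$ is a standard complex normal vector, so monomials are orthogonal and $\|\mathbf z^\alpha\|^2=\alpha!$. In particular, $q_0=1$ and $q_1=|\mathbf b|^2$.

For a finite mixture, $q_j=p_j/p_0$ is an average of the pure-state values. Its weights are proportional to the mixing weights times the vacuum probabilities, and they do not depend on $j$.

Section B proves that finite mixtures obey

$$
q_1^{(k+1)/2}\le\sqrt{\left(1+\tfrac2k\right)2^kk!\,q_1q_k}+\sqrt{2^{k+1}(k+1)!\,q_{k+1}} \tag{S1}
$$

for $k\ge1$, and

$$
\sum_{j=0}^k(-s)^jq_j+(7s)^k\left(q_k+q_{k+1}^{k/(k+1)}\right)\ge e^{-2sq_1} \tag{S2}
$$

for even $k\ge24$ and $s>0$. By continuity, both hold for every Gaussian mixture with $p_0>0$.

To obtain Eqs. (3) and (4), we may assume $0<G^{(1)}$ and $G^{(k+1)}<\infty$. After attenuation, monotone convergence gives

$$
T^{-j}p_j(T)=\left\langle\binom nj(1-T)^{n-j}\right\rangle\longrightarrow\frac{G^{(j)}}{j!}\qquad(T\to0).
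$$

Apply Eqs. (S1) and (S2) to the attenuated state, with $s=\lambda/(TG^{(1)})$, and take this limit.

*An integral identity*

For complex $\beta,\zeta$, write $\phi(t)=e^{\beta t+\zeta t^2/2}=\sum_je_jt^j$ and $S(t)=\sum_{j\le k}e_jt^j$. The equation $\phi'=(\beta+\zeta t)\phi$ gives $(j+1)e_{j+1}=\beta e_j+\zeta e_{j-1}$. Hence

$$
(S/\phi)'=-\left[(k+1)e_{k+1}t^k+\zeta e_kt^{k+1}\right]/\phi .
$$

Integrating along any ray from the origin on which $|\phi|$ grows at least exponentially yields

$$
1=\int\frac{(k+1)e_{k+1}t^k+\zeta e_kt^{k+1}}{\phi(t)}\,dt . \tag{S3}
$$

### B. Non-Gaussianity criteria

*The first criterion*

Consider a pure state with $\beta=|\mathbf b|>0$, since the case $\mathbf b=0$ is trivial. Choose the modes so that $\mathbf b\cdot\mathbf z=\beta z_1$, and put $\phi(t)=f(t,0,\dots,0)$. Keeping only the monomial $z_1^j$ in $\|f_j\|^2$ gives $q_j\ge j!\,|e_j|^2$.

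On one of the two rays $\arg t=\pm\pi/4$ we have $\mathrm{Re}(\zeta t^2)\ge0$. On that ray write $\beta t=(1\pm i)y$, so that $|\phi|\ge e^y$. The derivative of $t^k/\phi$ integrates to zero, so $\zeta t^{k+1}$ in Eq. (S3) may be replaced by $(k-\beta t)t^{k-1}$. Therefore

$$
1\le(k+1)!\,|e_{k+1}|\left(\frac{\sqrt2}{\beta}\right)^{k+1}+|e_k|\left(\frac{\sqrt2}{\beta}\right)^{k}\int_0^\infty|k-(1\pm i)y|\,y^{k-1}e^{-y}dy .
$$

Under the density $y^{k-1}e^{-y}/(k-1)!$, the mean of $(k-y)^2+y^2$ is $k^2+2k$. By Cauchy–Schwarz, the integral is at most $k!\sqrt{1+2/k}$. Multiplying by $\beta^{k+1}$ and using $j!|e_j|\le\sqrt{j!\,q_j}$ gives Eq. (S1).

The left side of Eq. (S1) is convex in $q_1$, and the right side is jointly concave in $q_1,q_k,q_{k+1}$. The inequality thus passes to mixtures. This last step is the averaging argument of Ref. [10].

*Optimality of the base*

Take one mode with $B=-\epsilon$ and $b=\sqrt{2k\epsilon}$. Then $q_j=\epsilon^j\mathrm{He}_j(\sqrt{2k})^2/j!$, where $\mathrm{He}_j$ is the probabilists' Hermite polynomial. Indritz's inequality [11] states that $\mathrm{He}_j(z)^2\le j!\,e^{z^2/2}$ for real $z$. It gives $G^{(j)}/j!=q_j+O(\epsilon^{j+1})$, and hence

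$$
\lim_{\epsilon\to0}g^{(j)}\le\frac{j!\,e^k}{(2k)^j}\le e\sqrt k\,2^{-k}\qquad(j=k,\,k+1).
$$

No smaller base can therefore replace 2 in Eq. (3) for all $k$.

*Violation of the first criterion*

For $\mu=0$, Maclaurin's inequality for elementary symmetric polynomials gives

$$
g^{(k)}\le\bar g_k:=k!\binom Nk N^{-k}.
$$

Let $k=\lceil cN\rceil+3\ge4$. If $k>N$, both terms in Eq. (3) vanish. Otherwise put $x=(k-1)/N$. Since $\ln(1-y)$ decreases,

$$
2^k\bar g_k\le2^k\exp\left[N\int_0^x\ln(1-y)\,dy\right]=2e^{-Nh(x)} .
$$

The function $h$ is convex, with $h(c)=0$ and $h'(c)>1.33$. Since $N(x-c)\ge2$, we get $2^k\bar g_k<0.14$. Also $2^{k+1}\bar g_{k+1}\le2^k\bar g_k$, because $k\ge N/2$. The left side of Eq. (3) is thus at most $(\sqrt{3/2}+1)\sqrt{0.14}<0.84$.

*The second criterion*

The substitution $(\mathbf b,B)\to(\sqrt s\,\mathbf b,sB)$ multiplies $q_j$ by $s^j$. It suffices to prove Eq. (S2) for $s=1$ and arbitrary $\mathbf b,B$. Neither the following argument nor the proof of Eq. (S1) requires $f$ to be normalizable.

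A unitary change of modes gives $B=\mathrm{diag}(\tau_i)$ with $\tau_i\ge0$. Set

$$
\tau=\max_i\tau_i,\qquad\chi=\sum_i\tau_i^2,\qquad u=\max\left(q_k^{1/k},\,q_{k+1}^{1/(k+1)}\right).
$$

For $|\sigma|\tau<1$, Mehler's formula [12] gives

$$
Q(\sigma):=\sum_jq_j\sigma^j=\prod_i\frac{1}{\sqrt{1-\tau_i^2\sigma^2}}\exp\left[\frac{\sigma(\mathrm{Re}\,b_i)^2}{1-\tau_i\sigma}+\frac{\sigma(\mathrm{Im}\,b_i)^2}{1+\tau_i\sigma}\right]. \tag{S4}
$$

We first show that $u$ controls both displacement and squeezing:

$$
q_1\le ku,\qquad\tau\le\tfrac32u,\qquad\chi\le\tfrac32ku^2 . \tag{S5}
$$

One of the two terms on the right of Eq. (S1) is at least half of the left side. So $q_1^j\le5\cdot2^jj!\,u^j$ for $j=k$ or $j=k+1$. With $j!\le e\sqrt j\,(j/e)^j$ and $k\ge24$,

$$
q_1\le\frac{2j}{e}\left(5e\sqrt j\right)^{1/j}u\le\frac2e\cdot\frac{25}{24}\cdot1.2\,ku\le ku .
$$

For the squeezing, apply Eq. (S3) to $\phi(t)=f(t\mathbf Z)$. Then $e_j=f_j(\mathbf Z)$ and $\zeta=\mathbf Z^TB\mathbf Z$. If $\zeta\ne0$, there are two opposite rays on which $\zeta t^2>0$, and on one of them $\mathrm{Re}(\beta t)\ge0$. There $|\phi|\ge e^{|\zeta||t|^2/2}$, and evaluating the two integrals gives

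$$
1\le\sum_{j=k}^{k+1}\Gamma(j/2+1)\,(2/|\zeta|)^{j/2}\,|e_j| .
$$

One of these terms is at least $1/2$. Consequently, including the case $\zeta=0$,

$$
|\zeta/2|^k\le\sum_{j=k}^{k+1}\left[4\,\Gamma(j/2+1)^2|e_j|^2\right]^{k/j}.
$$

Average over $\mathbf Z$. Jensen's inequality gives $\mathbb E|e_j|^{2k/j}\le u^k$, and log-convexity gives $\Gamma(k/2+3/2)^2\le(k/2+1)[(k/2)!]^2$. Hence

$$
d_k:=\frac{\mathbb E|\zeta/2|^k}{[(k/2)!]^2}\le(2k+8)u^k .
$$

The number $d_k$ is the value of $q_k$ at $\mathbf b=0$. By Eq. (S4), it is the coefficient of $\sigma^k$ in $\prod_i(1-\tau_i^2\sigma^2)^{-1/2}$. This product dominates both $(1-\tau^2\sigma^2)^{-1/2}$ and $e^{\chi\sigma^2/2}$ coefficient by coefficient. Thus

$$
d_k\ge\binom{k}{k/2}\frac{\tau^k}{2^k}\ge\frac{\tau^k}{\sqrt{2k}},\qquad d_k\ge\frac{(\chi/2)^{k/2}}{(k/2)!}\ge\left(\frac\chi k\right)^{k/2}.
$$

For $k\ge24$, both $[(2k+8)\sqrt{2k}]^{1/k}$ and $(2k+8)^{2/k}$ are below $3/2$. This proves Eq. (S5).

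If $u=0$, Eq. (S5) forces the vacuum, and Eq. (S2) holds. Otherwise put $\sigma_0=1/(3u)$, so that $\tau\sigma_0\le1/2$. Equations (S4) and (S5) give

$$
\ln Q(\sigma_0)\le2q_1\sigma_0+\tfrac23\chi\sigma_0^2\le\tfrac79k .
$$

Since $3e^{7/9}<7$, it follows that $Q(\sigma_0)\sigma_0^{-k}\le(7u)^k$. There are two cases.

- If $\sigma_0\ge1$, then $\tau\le1/2$, and Eq. (S4) gives $Q(-1)\ge e^{-2q_1}$. Moreover, $\sum_{j>k}q_j\le Q(\sigma_0)\sigma_0^{-k}$.
- If $\sigma_0<1$, then $\sum_{j=1}^kq_j\le Q(\sigma_0)\sigma_0^{-k}$, while $q_0=1\ge e^{-2q_1}$.

In both cases,

$$
\sum_{j=0}^k(-1)^jq_j+(7u)^k\ge e^{-2q_1}.
$$

As $u^k\le q_k+q_{k+1}^{k/(k+1)}$, this proves Eq. (S2) for pure states. Its left side is concave in the $q_j$ and its right side is convex, so it holds for mixtures too.

*Violation of the second criterion*

Equation (1) gives $g^{(j)}\le1$, because $1+\eta_i\sigma$ is dominated coefficientwise by $e^{\eta_i\sigma}$. It also gives

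$$
\sum_{j\ge0}\frac{(-L)^jg^{(j)}}{j!}=F(-1/\eta_{\max})=0 .
$$

Take $\lambda=L$ and an even $k\ge24L$. The truncated sum in Eq. (4) is at most $\sum_{j>k}L^j/j!\le(eL/k)^k$. Each term in the square bracket is at most $(e/k)^k$. The whole left side is therefore at most

$$
3(7eL/k)^k\le3e^{-5.5L}<e^{-2L}.
$$

The smallest such $k$ has $k+1<24L+3$. This completes the upper bounds on $K_*$.

### C. Click detection

Split the light equally among $M=k+1$ on–off detectors, counting their efficiency as loss. Let $C_j$ be the probability of exactly $j$ clicks, and $C_{>j}$ that of more than $j$. The probability that $j$ photons reach $j$ different detectors is

$$
r_j=\frac{M!}{(M-j)!\,M^j}.
$$

For any light, $0\le C_j-r_jp_j\le\mathrm{Prob}(n>j)$. For $j<M$ we also have $C_{>j}\ge r_{j+1}\mathrm{Prob}(n>j)$, since extra photons never reduce the number of clicks. Hence

$$
C_j-\frac{C_{>j}}{r_{j+1}}\le r_jp_j\le C_j\quad(j<M),\qquad r_Mp_M\le C_M . \tag{S6}
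$$

If Eq. (S1) or (S2) fails for all $p_j$ allowed by Eq. (S6), the light is quantum non-Gaussian. This conclusion uses no weak-flux approximation and no source model.

For an attenuated ensemble, $\mathrm{Prob}(n>j)=O(T^{j+1})$. Each bound on $p_j$ in Eq. (S6), divided by $T^j$, thus tends to $G^{(j)}/j!$. Increasing $q_{k+1}$ only makes Eqs. (S1) and (S2) easier to satisfy, so an upper bound on $p_M$ is enough. A strict violation of Eq. (3) or (4) therefore gives a click violation for all small $T$. This proves the upper bounds on $M_*$.

Equal, independent dark counts act like added Poissonian light and cannot cause a false violation. Unlike $\mu$, they do not decrease with $T$, so in practice they raise $L$ as the loss grows.

### D. Gaussian imitation of an ensemble

*An exact signed representation*

Let $\eta=\eta_{\max}<1/2$, and define $\kappa=1/(1-2\eta)$ and $R=1+1/\kappa=2(1-\eta)$. Squeeze two vacuum modes so that each has one quadrature variance reduced by the factor $1-2\eta$. Displace one mode along its squeezed quadrature by the amplitude $\sqrt{\eta x}$, with $x\ge0$. This pure Gaussian state $\varrho_x$ has the generating function

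$$
F_x(\sigma)=\frac{\exp[x\eta\sigma/(1+\eta\sigma)]}{(1+\eta\sigma)(1-\kappa\eta\sigma)} .
$$

Let $J$ be the sum of a Poisson variable of mean $\mu/\eta$ and independent Bernoulli variables $\xi_i$ of means $\eta_i/\eta$. Then $F(\sigma)=\langle(1+\eta\sigma)^J\rangle$ and $\langle J\rangle=L$. The law of $J$ does not depend on $T$.

Write $\gamma_a(x)=x^{a-1}e^{-x}/\Gamma(a)$ and define the signed density

$$
w(x)=\kappa\left\langle R\gamma_{J+1}(x)-\gamma_{J+2}(x)\right\rangle .
$$

We have $\int e^{x\eta\sigma/(1+\eta\sigma)}\gamma_a(x)\,dx=(1+\eta\sigma)^a$ and $\kappa(R-1-\eta\sigma)=1-\kappa\eta\sigma$. Therefore

$$
F(\sigma)=\int_0^\infty F_x(\sigma)\,w(x)\,dx , \tag{S7}
$$

for $\sigma$ near zero and for $-1\le\sigma\le0$. In particular, $\int w=1$.

*Positivity at low order*

Let $P$ be a nonzero polynomial of degree at most $2m$ that is nonnegative on $[0,\infty)$. Put $\pi(a)=\int P\gamma_a>0$.

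Gauss quadrature for $\gamma_a$ with $m+1$ nodes has positive weights and integrates both $P$ and $xP$ exactly [12]. Its nodes are the eigenvalues of the Laguerre Jacobi matrix $AA^T$. Here $A$ is bidiagonal, with $A_{ii}=\sqrt{i+a}$ and $A_{i,i-1}=\sqrt i$ for $i\le m$. Thus no node exceeds $(\sqrt{m+a}+\sqrt m)^2$. Since $x\gamma_a=a\gamma_{a+1}$,

$$
\pi(a+1)\le\rho(m/a)\,\pi(a),\qquad\rho(y)=\left(\sqrt{1+y}+\sqrt y\right)^2 . \tag{S8}
$$

The function $\rho$ increases, with $\rho(1/8)=2$ and $\rho(1/15)=5/3$. We now show that

$$
\langle\pi(J+2)\rangle\le R_0\langle\pi(J+1)\rangle \tag{S9}
$$

for some $R_0<2$ independent of $P$ and $T$.

For equal emitters without background, $J=N$. Take $m=\lfloor N/8\rfloor$. Equation (S8) gives Eq. (S9) with $R_0=\rho(m/(N+1))<2$.

For a general ensemble, take $m=\lfloor L/60\rfloor$ and let $W_j=\mathrm{Prob}(J=j)$. Then

$$
\begin{aligned}
(j+1)W_{j+1}&=\frac\mu\eta W_j+\sum_i\frac{\eta_i}{\eta}\,\mathrm{Prob}(J-\xi_i=j)\\
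&\ge\frac\mu\eta W_j+\sum_i\frac{\eta_i}{\eta}\,\mathrm{Prob}(J=j,\ \xi_i=0)\ \ge\ (L-j)W_j .
\end{aligned}
$$

The last step holds because, when $J=j$, at most $j$ of the $\xi_i$ equal one, and each $\eta_i/\eta\le1$.

For $j+1\le L/4$, this gives $W_j\le W_{j+1}/3$. These terms contribute at most $\tfrac13\langle\pi(J+1)\rangle$ to $\langle\pi(J+2)\rangle$. For the remaining terms, use Eq. (S8) with $a=j+1\ge a_0:=\lfloor L/4\rfloor+1$. Since $m/a_0<1/15$, Eq. (S9) holds with $R_0=\tfrac13+\rho(m/a_0)<2$.

In both cases, $R>R_0$ once $\eta$ is small enough. Then

$$
\int Pw\ge\kappa(R-R_0)\langle\pi(J+1)\rangle>0 . \tag{S10}
$$

This also holds for the limiting density with $\kappa=1$ and $R=2$.

*Correlation functions*

We use the standard duality of the moment problem [13]. By Eq. (S10), the vector $(\int x^jw)_{j=0}^{2m}$ lies in the interior of the convex cone spanned by the vectors $(1,x,\dots,x^{2m})$ with $x\ge0$. Otherwise a supporting or separating hyperplane would give a nonzero polynomial $P\ge0$ with $\int Pw\le0$.

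The vector is therefore a finite positive combination of points $x_i$, with weights summing to $\int w=1$. Each factorial moment $G^{(j)}$ of $\varrho_x$ is a polynomial of degree $j$ in $x$. By Eq. (S7), the corresponding mixture of the states $\varrho_{x_i}$ has the same $G^{(1)},\dots,G^{(2m)}$ as the attenuated ensemble. The $g^{(j)}$ do not depend on loss, so $K_*>2m$.

*Click statistics*

Let $M\le2m$. The click statistics is determined by the probabilities $F(-l/M)$ that $l$ given detectors stay silent, for $l=0,\dots,M$. For $\varrho_x$, this probability is an $x$-independent constant times $e^{-v_lx}$, where $v_l=\eta l/(M-\eta l)$. It thus suffices to find a positive measure with the same integrals of these $M+1$ exponentials as $w$.

Replace the exponentials by an equivalent basis. Let $\psi_j(x)$ be $(-1)^jj!$ times the divided difference of $v\mapsto e^{-vx}$ at $v_0,\dots,v_j$. By the mean value theorem for divided differences, $0\le\psi_j(x)\le x^j$, and $\psi_j(x)\to x^j$ as $T\to0$.

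By dominated convergence, $(\int\psi_jw)_{j\le M}$ tends to the moment vector of the limiting density. By Eq. (S10), that vector is interior to a cone spanned by finitely many vectors $(x_i^j)_{j\le M}$. Such membership survives small changes of both the vector and the generators. For all small $T$, a positive combination of the vectors $(\psi_j(x_i))_{j\le M}$ therefore gives the required measure. It is normalized because $\psi_0=1$.

Hence $M_*>2m$, which completes the proof of Eqs. (5) and (6).

*Number of pulses*

For equal emitters with $\mu=0$,

$$
w(x)=\kappa\gamma_{N+1}(x)\left[R-\frac{x}{N+1}\right].
$$

Let $\delta$ be the mass of its negative part. Use $\max(y,0)\le e^{\theta y-1}/\theta$, with $\theta=1-1/R$ and $y=x-R(N+1)$. This gives

$$
\delta\le\frac{R}{e(R-1)^2(N+1)}\,e^{-(N+1)(R-1-\ln R)} .
$$

For $\eta\le1/4$ we have $R\ge3/2$, so $\delta\le2e^{-0.09N}$.

By Eq. (S7), the photon-number distribution equals $(1+\delta)p^+-\delta p^-$, where $p^\pm$ are the distributions of Gaussian mixtures. Its total variation distance from $p^+$ is at most $\delta$. Over $\mathcal N$ independent pulses, the distance is at most $\mathcal N\delta$. Any test whose outcomes depend only on the total photon number of each pulse, and whose two error probabilities are at most $1/3$, therefore needs $\mathcal N\ge e^{0.09N}/6$.
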